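\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\cald}{\mathcal D}
\newcommand{\calf}{\mathcal F}
\newcommand{\calh}{\mathcal H}
\newcommand{\K}{\mathbb K}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\pf}{\noindent\underbar{Proof}. }
\newcommand{\epf}{$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf FINITE PRESENTABILITY OF THE QUANTUM GROUP\\ OF A MULTILINEAR FORM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a necessary and sufficient condition for the universal Hopf algebra preserving a multilinear form to be finitely presented. The condition can fail for nondegenerate forms, and it is undecidable. In characteristic zero and large dimension, a generic form satisfies it if and only if its degree is even.
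\end{abstract}

\section{Introduction}

Every multilinear form $w$ on a finite-dimensional vector space is preserved by a universal Hopf algebra $\calh(w)$, whose general construction \cite{Tak,Man} uses infinitely many generators and relations. Finite presentations were found by Dubois-Violette and Launer \cite{DVL} for nondegenerate bilinear forms, and by Bichon and Dubois-Violette \cite{BDV} for preregular forms, i.e.\ those which are nondegenerate and twisted cyclic. It is observed at the end of Section 4 of \cite{BDV} that nondegeneracy alone makes $\calh(w)$ finitely generated, and finite presentation in that generality is left open. The later extensions \cite{CWW,HNUVVW} keep the assumption of preregularity; see \cite{Far} for finiteness questions on other Hopf envelopes. Our purpose is to find out what happens without this assumption.

Let $w$ be an arbitrary $m$-linear form in dimension $n$. We prove that $\calh(w)$ is finitely presented if and only if its finite-dimensional comodules can all be built from finitely many of them by tensor products, direct sums, kernels and cokernels, and we then have an explicit presentation (Theorem \ref{crit}). This extends the theorem of \cite{BDV} to a class which contains a nonempty Zariski open set of forms in each even degree, whereas for $m\geq3$ the preregular forms lie in a proper closed subset.

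Nondegeneracy, however, is not enough. Over every field, for all $m\geq 3$ and $n\geq 13$, we give an explicit form, nondegenerate in each variable, for which $\calh(w)$ is \textsl{not} finitely presented (Theorem \ref{counter}). In odd degree this is the typical situation: in characteristic $0$ and for $n$ large with respect to $m$, the Hopf algebra of a generic form is finitely presented exactly when $m$ is even (Theorem \ref{generic}). Moreover no algorithm decides, from the components of $w$, whether $\calh(w)$ is finitely presented (Theorem \ref{undec}).

The Hopf algebras of Theorem \ref{counter} are finitely generated and have a surjective, non-injective antipode. Such antipodes were first constructed by Schauenburg \cite{Sch2}, see also \cite{Chi2}; we know of no earlier finitely generated example. By \cite{Sci} there is no noetherian one.

Section \ref{preli} describes $\calh(w)$ as a limit of finitely presented bialgebras. The criterion is proved in Section \ref{criterion} and applied in Section \ref{positive}. In Section \ref{small} we introduce a small cancellation condition which prevents finite presentation, and in Section \ref{examples} we verify it for two families of forms. Section \ref{decision} deals with undecidability, and Section \ref{concl} lists the cases that remain open.

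\section{Preliminaries}\label{preli}

\subsection{Notations and conventions}

We work over a field $\K$. We put $V=\K^n$, $n\geq2$, with basis $e_1,\dots,e_n$, and we use this basis to identify the vector space $V^{\otimes d}$ with its dual. An $m$-linear form ($m\geq 2$) is a linear map $w:V^{\otimes m}\to\K$; its variables are called \textsl{slots} and are numbered modulo $m$. As in \cite{BDV}, $w$ is \textsl{1-site nondegenerate} if inserting a nonzero vector in any one slot gives a nonzero form. ``Finitely generated'' and ``finitely presented'' always refer to the algebra structure.

For square matrices $x,y$ over an algebra we write $x\otimes y=(x\otimes1)(1\otimes y)$, and $x^t$ is the transposed matrix. A scalar matrix $f$ \textsl{intertwines} $x$ and $y$ if $fx=yf$. Intertwiners are stable under composition and tensor product. If $x,y$ are the coefficient matrices of two right comodules, the intertwiners are the colinear maps. We say that $x$ \textsl{preserves} $w$ if $wx^{\otimes m}=w$.

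\subsection{The bialgebras $\calb_N(w)$}

For $N\geq0$ let $\calb_N(w)$ be the algebra generated by the entries of $n\times n$ matrices $u_0,\dots,u_N$ with relations
\begin{equation}\label{rel}
wu_0^{\otimes m}=w,\qquad u_{j+1}^tu_j=1=u_ju_{j+1}^t\quad(0\leq j<N).
\end{equation}
For $j\in\mathbb Z$ let $V_j$ be a copy of $V$. For a word $\lambda=\lambda_1\cdots\lambda_d$ in the alphabet $\mathbb Z$ put $V_\lambda=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_d}$ and, when it makes sense, $u_\lambda=u_{\lambda_1}\otimes\cdots\otimes u_{\lambda_d}$. The tensor $\delta=\sum_ie_i\otimes e_i$ defines maps
\[
\ev_j:V_{j+1}\otimes V_j\to\K,\qquad \coev_j:\K\to V_j\otimes V_{j+1},
\]
and (\ref{rel}) says that $w$, $\ev_j$ and $\coev_j$ are intertwiners. Hence $\calb_N(w)$ is a bialgebra, over which $V_j$ is a comodule with coefficient matrix $u_j$.

Multiplying the first relation by the inverse of $u_0^{\otimes m}$, one sees that $S(u_j)=u_{j+1}^t$ defines an antihomomorphism $S:\calb_N(w)\to\calb_{N+1}(w)$. Thus
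\[
\calh(w)=\calb_\infty(w)=\varinjlim\calb_N(w)
\]
is a Hopf algebra with antipode $S$. It is the Hopf envelope \cite{Man} of $\calb_0(w)$, that is, the universal Hopf algebra coacting on $V$ and preserving $w$.

\subsection{The flattenings of $w$}

For $i\in\mathbb Z$ put $\kappa(i)=-2\lfloor (i-1)/m\rfloor$, so that $\kappa=0$ on $[1,m]$ and $\kappa(i-m)=\kappa(i)+2$. Let $I=[p,q]$ be an interval of integers of length $|I|=q-p+1\in[0,m]$ (an empty interval $[p,p-1]$ remembers $p$). We attach to it the words
\[
\sigma(I)=\kappa(p)\cdots\kappa(q),\qquad \tau(I)=(\kappa(p+m-1)+1)\cdots(\kappa(q+1)+1)
\]
and the map $f_I:V_{\sigma(I)}\to V_{\tau(I)}$ given by
\[
f_I(e_{c_p}\otimes\cdots\otimes e_{c_q})=\sum_{c_{q+1},\dots,c_{p+m-1}}w(c)\,e_{c_{p+m-1}}\otimes\cdots\otimes e_{c_{q+1}},
\]
where $w(c)$ is the value of $w$ when $e_{c_i}$ is inserted in slot $i$ for each $i$. The letters of $\sigma(I)$ are even, those of $\tau(I)$ are odd, and $f_{[1,m]}=w$. We denote by $W_I\subset V^{\otimes|I|}$ the image of $f_I^t$. For $|I|<m$ we have
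\begin{align}
f_{[p,q+1]}&=(1\otimes\ev_j)(f_I\otimes1),& f_I&=(f_{[p,q+1]}\otimes1)(1\otimes\coev_j),\label{right}\\
f_{[p-1,q]}&=(\ev_{j'}\otimes1)(1\otimes f_I),& f_I&=(1\otimes f_{[p-1,q]})(\coev_{j'}\otimes1),\label{left}
\end{align}
with $j=\kappa(q+1)$ and $j'=\kappa(p-1)-1$.

Let $N\geq2$ be even or $\infty$. We call $I$ \textsl{admissible} if all the letters of $\sigma(I)$ and $\tau(I)$ lie in $[0,N]$. Equivalently,
\begin{equation}\label{adm}
p\leq1\quad\text{and}\quad q\geq q_N,
\end{equation}
where $q_N=m-mN/2$ is the last integer at which $\kappa=N$, and $q_\infty=-\infty$.

\begin{lemma}\label{moves}
Given the other relations in $(\ref{rel})$, the relation $wu_0^{\otimes m}=w$ is equivalent to $f_Iu_{\sigma(I)}=u_{\tau(I)}f_I$, for any one admissible $I$.
\end{lemma}

\pf By (\ref{adm}) one can pass from $I$ to $[1,m]$ through admissible intervals, adding or removing one endpoint at a time. Apply (\ref{right}) or (\ref{left}) at each step. \epf

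The first assertion of the next lemma is in \cite{BDV}.

\begin{lemma}\label{fg}
If $w$ is 1-site nondegenerate, then $\calh(w)$ is generated by the entries of $u_0$, and its antipode is surjective.
\end{lemma}

\pf The colinear map $f_{[1,m-1]}:V_0^{\otimes(m-1)}\to V_1$ is surjective, so the subalgebra generated by the entries of $u_0$ contains those of $u_1$. It is therefore stable under $S$, and equal to $\calh(w)$. The colinear map $f_{[1,1]}:V_0\to V_1^{\otimes(m-1)}$ is injective, so the entries of $u_0$ lie in $S(\calh(w))$. \epf

\section{A criterion for finite presentation}\label{criterion}

In this section $w$ is arbitrary. Let $\calc_N$ be the smallest full subcategory of finite-dimensional $\calh(w)$-comodules which contains the $V_\lambda$, for all words $\lambda$ in $0,\dots,N$ (including the empty one), and is closed under isomorphisms, finite direct sums, kernels and cokernels. Since $\otimes$ is exact, $\calc_N$ is closed under tensor products.

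\begin{theorem}\label{crit}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $\calh(w)$ is finitely presented.
\item[\rm(b)] For some $N$, the matrix $u_N$ is invertible over $\calb_N(w)$.
\item[\rm(c)] For some $N$, every finite-dimensional $\calh(w)$-comodule lies in $\calc_N$.
\item[\rm(d)] For some $N$, the comodule $V_{N+1}$ lies in $\calc_N$.
\end{itemize}
For $N$ as in {\rm(b)} one has $\calh(w)=\calb_N(w)$, so that $(\ref{rel})$ is a finite presentation of $\calh(w)$.
\end{theorem}

\pf (a)$\Rightarrow$(b). By finite presentation, the identity of $\calh(w)$ lifts to an algebra map $\phi:\calh(w)\to\calb_N(w)$ for some $N$. The matrix $\phi(u_0)-u_0$ vanishes in the limit, so after increasing $N$ we have $\phi(u_0)=u_0$. Uniqueness of inverses gives $\phi(u_j)=u_j$ for all $j\leq N$, and $\phi(u_N)$ is invertible.

(b)$\Rightarrow$(a). The algebra $\calb_{N+1}(w)$ is obtained from $\calb_N(w)$ by adjoining an inverse of $u_N$, so the two coincide. The map $x\mapsto S(x)^t$ is an antihomomorphism of matrix rings which sends $u_N$ to $u_{N+1}$, so (b) holds for $N+1$. By induction $\calh(w)=\calb_N(w)$.

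(b)$\Rightarrow$(c). We use Tannaka reconstruction \cite{Sch1}: an essentially small $\K$-linear abelian monoidal category, with an exact faithful linear monoidal functor to finite-dimensional vector spaces, is the category of finite-dimensional comodules over a bialgebra, and monoidal functors compatible with the fibre functors come from bialgebra maps. Let $B\to\calh(w)$ be the bialgebra map corresponding to the inclusion of $\calc_N$. Since $w$, $\ev_j$ and $\coev_j$ ($0\leq j<N$) are morphisms of $\calc_N$, we get a map $\calb_N(w)\to B$. It is surjective, because each object of $\calc_N$ is a subquotient of a direct sum of $V_\lambda$'s. The composite $\calb_N(w)\to B\to\calh(w)$ is an isomorphism, so $B=\calh(w)$.

(c)$\Rightarrow$(d) is clear.

(d)$\Rightarrow$(b). The construction of $V_{N+1}$ from $V_0,\dots,V_N$ involves finitely many colinear maps, and the colinearity of each is a finite set of equations. So the construction can be carried out over $B=\calb_M(w)$ for some $M>N$.

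If a finite-dimensional $B$-comodule $X$ has an invertible coefficient matrix $x$, let $X^*$ be the comodule with matrix $(x^{-1})^t$. Let $\cald_0$ be the class of all finite-dimensional $B$-comodules, and $\cald_{i+1}$ the class of those for which $X^*$ is defined and lies in $\cald_i$. Now $x$ is invertible if and only if it acts bijectively on $X\otimes B$. This action is natural in $X$ and $X\mapsto X\otimes B$ is exact, so $\cald_1$ is closed under kernels and cokernels. It is also closed under direct sums and tensor products. The same then holds for each $\cald_i$ by induction, since duality reverses tensor products and exchanges kernels and cokernels.

Hence, if $V_0,\dots,V_N$ lie in $\cald_i$, then so does $V_{N+1}$, and therefore $V_0,\dots,V_N$ lie in $\cald_{i+1}$. It follows that $V_0\in\cald_{M+1}$, so $u_M$ is invertible over $B$. \epf

\section{The case $\calh(w)=\calb_2(w)$}\label{positive}

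\begin{definition}
Let $1\leq k\leq m/2$. The form $w$ is {\sl $k$-preregular} if the following conditions hold.\\
{\rm(i)} If $X\in V^{\otimes k}$ and $w(Y\otimes X)=0$ for all $Y\in V^{\otimes(m-k)}$, then $X=0$.\\
{\rm(ii)} There is $Q\in GL(V^{\otimes k})$ with $w(Y\otimes X)=w(QX\otimes Y)$ for all $X\in V^{\otimes k}$ and $Y\in V^{\otimes(m-k)}$.
\end{definition}

For $k=1$ this is preregularity. We shall use twice the following remark: if $x^{\otimes k}$ is invertible, then so is $x$. Indeed, in the factorization $x^{\otimes k}=(x\otimes1\otimes\cdots\otimes1)\cdots(1\otimes\cdots\otimes1\otimes x)$ the first factor has a right inverse and the last one has a left inverse, and both are direct sums of copies of $x$.

\begin{theorem}\label{kpre}
If $w$ is $k$-preregular for some $k$, then $\calh(w)=\calb_2(w)$.
\end{theorem}

\pf By Lemma \ref{moves} the maps $f_{[1-k,0]}:V_2^{\otimes k}\to V_1^{\otimes(m-k)}$ and $f_{[1,k]}:V_0^{\otimes k}\to V_1^{\otimes(m-k)}$ are $\calb_2(w)$-colinear. By (i) and (ii) they are injective and $f_{[1-k,0]}=f_{[1,k]}Q$. Hence $Qu_2^{\otimes k}=u_0^{\otimes k}Q$. So $u_2$ is invertible and Theorem \ref{crit} applies. \epf

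For $k=1$ one may eliminate $u_2=Q^{-1}u_0Q$. This gives the presentation of \cite[Section 5]{BDV}, together with two families of relations shown there to be redundant.

\begin{proposition}\label{open}
Assume that $m$ is even or that $n\leq(m+1)/2$. There is a nonzero polynomial $P$ over the prime field, in the components of $w$, such that $\calh(w)=\calb_2(w)$ whenever $P(w)\neq0$.
\end{proposition}

\pf If $m=2k$, let $P(w)$ be the determinant of $w$ as a bilinear form on $V^{\otimes k}$. When it is nonzero, $w$ is $k$-preregular.

Let $m=2a+1$ and $n\leq a+1$. For $1\leq i\leq n$ the map $f_{[i-a,i-1]}$ is $\calb_2(w)$-colinear with target $V_1^{\otimes(a+1)}$; for $i=1$ its source is $V_2^{\otimes a}$. Together these $n$ maps form a square matrix of size $n^{a+1}$, and we let $P(w)$ be its determinant. If $P(w)\neq0$, then $V_2^{\otimes a}$ is a direct summand of $V_1^{\otimes(a+1)}$, so $u_2$ is invertible.

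To see that $P\neq0$, let $w(c)=1$ if $c_i+\cdots+c_{i+a}\equiv i \pmod n$ for all $1\leq i\leq a+1$, and $w(c)=0$ otherwise. The solutions are parametrized by $c_1,\dots,c_a$ and satisfy $c_{j+a+1}\equiv c_j+1$. So they are also parametrized by the coordinates outside $[i,i+a]$, and each is determined by its coordinates in $[i,i+a]$. Thus $f_{[i-a,i-1]}$ maps the basis bijectively onto the basis vectors whose indices have sum $i$ modulo $n$, and $P(w)=\pm1$. \epf

\section{Forms with small cancellation}\label{small}

Throughout this section $m=2a+1\geq3$. Let $\lambda$ be a word of length $d$ in the alphabet $\mathbb Z$. A \textsl{piece} $\alpha$ of $\lambda$ is one of the following:
\begin{itemize}
\item a block of two consecutive places carrying letters $j+1,j$ (a $\delta$-piece);
\item a block of $a+1$ consecutive places, together with an interval $I$ such that the block spells $\sigma(I)$ (a $w$-piece).
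\end{itemize}
Let $R_\alpha\subset V^{\otimes d}$ be the tensor product of $\K\delta$, respectively $W_I$, on the block with $V$ at all other places.

A $w$-piece labels the places of its block by the elements of $I$. Two distinct $w$-pieces $\alpha,\beta$ with intervals $I,I'$ are \textsl{aligned} if their blocks overlap and the labels agree on the common places. As the letters agree, it suffices that the labels agree modulo $m$. The union of the blocks then spells $\sigma(I\cup I')$, and we let $R_{\alpha\beta}$ be the tensor product of $W_{I\cup I'}$ on this union with $V$ elsewhere. If $\alpha,\beta$ are pieces with disjoint blocks we put $R_{\alpha\beta}=R_\alpha\cap R_\beta$. For all other pairs of distinct pieces we put $R_{\alpha\beta}=0$. In every case $R_{\alpha\beta}\subset R_\alpha\cap R_\beta$.

\begin{definition}\label{SC}
The form $w$ has {\sl small cancellation} if the following conditions hold.\\
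{\rm(i)} The map $f_I$ is surjective whenever $|I|=a+1$.\\
{\rm(ii)} For every word $\lambda$ and every set $\Sigma$ of pieces of $\lambda$, the kernel of the sum map $\bigoplus_{\alpha\in\Sigma}R_\alpha\to V^{\otimes d}$ is spanned by the elements $(x,-x)\in R_\alpha\oplus R_\beta$, with $\alpha\neq\beta$ in $\Sigma$ and $x\in R_{\alpha\beta}$.
\end{definition}

Condition (i) implies that $w$ is 1-site nondegenerate. Condition (ii) will give a Poincar\'e--Birkhoff--Witt property, by the usual method of lifting the syzygies of the leading terms (see \cite{BG}). The splitting of the relations into two dual families follows the treatment of free Hopf algebras in \cite{Nic,Sch2,Chi1} and of Manin's Hopf algebras in \cite{RVdB}.

Fix $N\geq2$, even or $\infty$, and consider only words with letters in $[0,N]$. A \textsl{contraction} is a map $1\otimes f\otimes1:V_\lambda\to V_\mu$ where $f$ is some $\ev_j$ or some $f_I$ with $|I|=a+1$. An \textsl{expansion} is a map $1\otimes f\otimes1:V_\nu\to V_\lambda$ where $f$ is some $\coev_j$ or some $f_I$ with $|I|=a$. These intervals are automatically admissible. In both cases $\lambda$ is the longer word, and $f$ involves a block of places of $\lambda$.

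The contractions with source $V_\lambda$ correspond to certain pieces $\alpha$ of $\lambda$. Under (i), their transposes are injective with images $R_\alpha$. Let $\lambda'$ be obtained by reversing $\lambda$ and subtracting $1$ from each letter. The expansions with target $V_\lambda$ correspond to certain pieces $\beta$ of $\lambda'$, the map $f_{[p,q]}$ corresponding to the interval $[q+1,p+m-1]$. Under (i) they are injective, and their images are the $R_\beta$ with the tensor factors reversed.

Let $T$ be the free algebra on the entries of the $u_j$. For $\varphi\in V_\lambda^*$ and $v\in V_\lambda$ put $[\varphi|v]=\varphi u_\lambda v\in T$. This identifies $T$ with $\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$. Let $T_d$ be the part of degree at most $d$. Let $J_d\subset T_d$ be spanned by the entries of the matrices $gu_\mu-u_\nu g$, where $g:V_\mu\to V_\nu$ is a contraction or an expansion between words of length at most $d$. By Lemma \ref{moves}, $J=\bigcup_dJ_d$ is the kernel of $T\to\calb_N(w)$.

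\begin{proposition}\label{PBW}
If $w$ has small cancellation, then $J\cap T_d=J_d$ for all $d$.
\end{proposition}

\pf It suffices to show that $J_d\cap T_{d-1}\subset J_{d-1}$ for all $d\geq1$. Call a linear map $g:V_\mu\to V_\nu$ \textsl{short} if the entries of $gu_\mu-u_\nu g$ lie in $J_{d-1}$. Identities are short, so are contractions and expansions between words of length less than $d$, and so are composites of short maps.

Fix $\lambda$ of length $d$. Let $r_\alpha:V_\lambda\to V_{\mu_\alpha}$ be the contractions and $c_\beta:V_{\nu_\beta}\to V_\lambda$ the expansions. They define maps
\[
\rho:X=\bigoplus_\alpha V_{\mu_\alpha}^*\to V_\lambda^*,\qquad \gamma:Y=\bigoplus_\beta V_{\nu_\beta}\to V_\lambda .
\]
Define $\Phi_\lambda:(X\otimes V_\lambda)\oplus(V_\lambda^*\otimes Y)\to T$ by
\[
\Phi_\lambda(\varphi\otimes v)=[\varphi r_\alpha|v]-[\varphi|r_\alpha v],\qquad
\Phi_\lambda(\psi\otimes y)=[\psi|c_\beta y]-[\psi c_\beta|y]
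\]
for $\varphi\in V_{\mu_\alpha}^*$ and $y\in V_{\nu_\beta}$. Then $J_d=J_{d-1}+\sum_\lambda\mathrm{Im}\,\Phi_\lambda$, and the component of degree $d$ of $\Phi_\lambda$ is $\rho\otimes1+1\otimes\gamma$, with values in $V_\lambda^*\otimes V_\lambda$. So we must show that $\Phi_\lambda$ sends the kernel of $\rho\otimes1+1\otimes\gamma$ into $J_{d-1}$. Since $(\rho X\otimes V_\lambda)\cap(V_\lambda^*\otimes\gamma Y)=\rho X\otimes\gamma Y$, this kernel is spanned by elements of the following three kinds.

\smallskip
\textsl{Elements of $\ker\rho\otimes V_\lambda$.} If $\alpha,\alpha'$ are disjoint or aligned, there are short maps $h,h'$ such that $hr_\alpha=h'r_{\alpha'}$ and the transpose of this composite has image $R_{\alpha\alpha'}$. In the disjoint case, perform the two contractions in either order. In the aligned case, the composite is $1\otimes f_{I\cup I'}\otimes1$, and $h,h'$ are composites of evaluations by (\ref{right}) and (\ref{left}); all the intervals involved are admissible by (\ref{adm}). By (ii), $\ker\rho$ is therefore spanned by elements $(\theta h,-\theta h')$, with $\theta$ a linear form. Modulo $J_{d-1}$ we have
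\begin{align*}
\Phi_\lambda((\theta h,-\theta h')\otimes v)&=[\theta h'|r_{\alpha'}v]-[\theta h|r_\alpha v]\\
&\equiv[\theta|h'r_{\alpha'}v]-[\theta|hr_\alpha v]=0.
\end{align*}

\textsl{Elements of $V_\lambda^*\otimes\ker\gamma$.} Apply (ii) to $\lambda'$. In the same way $\ker\gamma$ is spanned by elements $(hz,-h'z)$, with $h,h'$ short and $c_\beta h=c_{\beta'}h'$. For aligned pieces coming from $f_I$ and $f_{I'}$, this composite is $1\otimes f_{I\cap I'}\otimes1$, and $h,h'$ are composites of coevaluations. The computation is the mirror image of the previous one.

\smallskip
\textsl{Elements $(\varphi\otimes c_\beta y,-\varphi r_\alpha\otimes y)$.} The image of such an element is $[\varphi r_\alpha c_\beta|y]-[\varphi|r_\alpha c_\beta y]$, so we need $r_\alpha c_\beta$ to be short. If the two blocks are disjoint, one can contract first and expand afterwards. Suppose that they overlap. They cannot both come from flattenings of $w$, since one would carry even letters and the other odd letters. Hence they share exactly one place, which is an end of each. For an evaluation and a coevaluation, $r_\alpha c_\beta$ is the identity. For a flattening and a coevaluation it is an expansion, and for an evaluation and a flattening it is a contraction, by (\ref{right}) and (\ref{left}). Its source and target have length less than $d$, so it is short. \epf

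\begin{theorem}\label{nonfp}
If $w$ has small cancellation, then $\calh(w)$ is finitely generated but not finitely presented. The matrix $u_0^t$ is not invertible over $\calh(w)$, and the antipode is surjective but not injective.
\end{theorem}

\pf Suppose that $\calh(w)$ is finitely presented. By Theorem \ref{crit} and its proof, $u_N$ is invertible over $\calb_N(w)$ for some even $N\geq2$; put $u_{N+1}=(u_N^{-1})^t$. Let
\[
I_0=[q_N-a,q_N],\qquad I_1=[q_N-a-1,q_N-1].
\]
Both $\sigma(I_0)$ and $\sigma(I_1)$ are the word $\lambda=N\cdots N$ of length $a+1$. The interval $I_0\cup I_1$ is admissible and $\coev_N$ is an intertwiner, so $f_{I_1}$ is an intertwiner by (\ref{right}). Choose $v\neq0$ in $\ker f_{I_1}$, which is possible for dimension reasons, and $\varphi\neq0$ in $W_{I_1}$. Then $[\varphi|v]$ vanishes in $\calb_N(w)$, so it lies in $J_{a+1}$ by Proposition \ref{PBW}.

By (\ref{adm}) the only contraction with source $V_\lambda$ is $f_{I_0}$, and no expansion has target $V_\lambda$. Taking the component in $V_\lambda^*\otimes V_\lambda$, we get $\varphi\in W_{I_0}$. But $I_0$ and $I_1$ define two pieces of $\lambda$ which are neither disjoint nor aligned, so $W_{I_0}\cap W_{I_1}=0$ by (ii). This is a contradiction.

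Suppose now that $u_0^t$ has an inverse $u_{-1}$ over $\calh(w)$. Take $N=\infty$, $I_0=[1,a+1]$, $I_1=[2,a+2]$ and $\lambda=0\cdots0$. Then $\coev_{-1}$ is an intertwiner, hence so is $f_{I_1}$ by (\ref{left}), and we reach the same contradiction. If $S$ were bijective, the antihomomorphism $x\mapsto S^{-1}(x)^t$ would send the invertible matrix $S(u_0)$ to $u_0^t$. So $S$ is not bijective, and Lemma \ref{fg} completes the proof. \epf

\section{Examples}\label{examples}

\subsection{Example 1: an explicit trilinear form}\label{explicit}

We prescribe leading words, as was done for cyclic forms in \cite{Boc}. The use of opposite orders on even and odd letters comes from \cite{Chi1}.

Let $n\geq12$. Put $y_s=4+s$ and $z_s=7+s$ for $s=1,2,3$, subscripts being read modulo $3$. We define three injective maps $L_s:\{1,\dots,n\}\to\{1,\dots,n\}^2$. First,
\[
L_s(1)=(y_{s-1},z_{s-1}),\quad L_s(z_s)=(1,y_s),\quad L_s(j)=(j,z_{s-1})\ \ (j=2,3,4).
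\]
The remaining values are chosen in $\{1,\dots,4\}\times\{8,\dots,n\}$, in any way such that $L_1$ and $L_2$ have disjoint images. This is possible because $2(n-2)\leq4(n-7)$. Define a trilinear form $w_0$ by
\[
w_0(e_{c_1},e_{c_2},e_{c_3})=\begin{cases}1&\text{if }(c_s,c_{s+1})=L_s(c_{s+2})\text{ for some }s,\\0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{tri}
Over any field, $w_0$ has small cancellation.
\end{proposition}

\pf We first show that $L_s(j)$ is lexicographically the smallest pair $(c_s,c_{s+1})$ with $w_0(c)=1$ and $c_{s+2}=j$. Since $L_s(j)$ begins with an index at most $7$, we may assume $c_s\leq7$. There are two cases besides $(c_s,c_{s+1})=L_s(j)$.
\begin{itemize}
\item Let $(j,c_s)=L_{s-1}(c_{s+1})$. Then $c_s=y_{s-1}$, $j=1$ and $c_{s+1}=z_{s-1}$, so $(c_s,c_{s+1})=L_s(j)$.
\item Let $(c_{s+1},j)=L_{s+1}(c_s)$. If $c_s\leq4$, then $j=z_s$ and $L_s(j)=(1,y_s)$; this equals $(c_s,c_{s+1})$ if $c_s=1$ and is smaller otherwise. If $5\leq c_s\leq7$, then $j\geq8$, so $L_s(j)$ begins with an index at most $4$.
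\end{itemize}

Given $\lambda$, order the basis of $V^{\otimes d}$ lexicographically, using $1<\dots<n$ at the places with an even letter and the opposite order at the other places. The \textsl{leading word} of a nonzero tensor is the smallest multi-index in its support. By the above, $W_{[s,s+1]}$ has dimension $n$, which is (i), and its leading words are the $L_s(j)$. The leading word of $\delta$ is $(n,n)$ on letters (odd, even) and $(1,1)$ on letters (even, odd).

We claim that a common leading word of $R_\alpha$ and $R_\beta$, $\alpha\neq\beta$, is a leading word of $R_{\alpha\beta}$. This is clear for disjoint pieces. Two overlapping $\delta$-pieces have no common leading word. Neither have a $\delta$-piece and an overlapping $w$-piece, since no $L_s(j)$ begins with $n$ or ends with $1$. Two $w$-pieces on the same block use the slots $(1,2)$ and $(2,3)$, and $L_1,L_2$ have disjoint images. Finally, if $L_s(j)$ ends with the index with which $L_{s'}(j')$ begins, then this index is $y_s$, we have $s'=s+1$, and the combined word is $(1,y_s,z_s)$. The pieces are then aligned. The generator of $W_{[s,s+2]}$ lies in $W_{[s,s+1]}\otimes V$ and in $V\otimes W_{[s+1,s+2]}$, so its leading word must be $(1,y_s,z_s)$. This proves the claim.

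Now let $\sum x_\alpha=0$, with $x_\alpha\in R_\alpha$ not all zero. The smallest of their leading words occurs for at least two pieces $\alpha,\beta$. By the claim we can remove it from $x_\alpha$ by subtracting some $(x,-x)$ with $x\in R_{\alpha\beta}$, without creating smaller words. After finitely many such steps all the $x_\alpha$ vanish. This proves (ii). \epf

\begin{theorem}\label{counter}
Let $\K$ be any field, and let $m=3$, $n\geq12$, or $m\geq4$, $n\geq13$. There is a 1-site nondegenerate $m$-linear form $w$ on $\K^n$, with components $0$ and $1$, such that $\calh(w)$ is finitely generated, is not finitely presented, and has a surjective, non-injective antipode.
\end{theorem}

\pf For $m=3$ use Proposition \ref{tri} and Theorem \ref{nonfp}. For $m\geq4$ take $w_0$ on $\K^{n-1}$, extended by zero on $e_n$. Let $\ell$ be the last coordinate and put
\[
w=\ell^{\otimes m}+\sum_{i=0}^{m-3}\ell^{\otimes i}\otimes w_0\otimes\ell^{\otimes(m-3-i)}.
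\]
The terms have disjoint supports and each slot is occupied by $w_0$ in one of them, so $w$ is 1-site nondegenerate. There are algebra maps $\calb_N(w)\to\calb_N(w_0)$, $u_j\mapsto u_j\oplus1$, for all $N\leq\infty$. Hence $u_N$ is never invertible over $\calb_N(w)$, and $u_0^t$ is not invertible over $\calh(w)$. We conclude by Theorem \ref{crit} and Lemma \ref{fg}. \epf

\subsection{Example 2: generic forms of odd degree}

We shall use two standard estimates. First, let $G$ be a $p\times q$ matrix, $p\geq q$, with independent standard Gaussian entries. Then $\mathbb E\|G\|\leq\sqrt p+\sqrt q$, and with probability at least $1-2e^{-t^2/2}$ all the singular values of $G$ lie within $\sqrt q+t$ of $\sqrt p$ \cite[Theorem II.13]{DS}. Second, if $Z$ is a linear combination of fixed $p\times q$ matrices with independent standard Gaussian coefficients, then \cite[Theorem 4.1.1]{Tro}
\begin{equation}\label{series}
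\mathbb E\|Z\|\leq\sqrt{2\log(p+q)}\,\max\bigl(\|\mathbb EZZ^t\|,\|\mathbb EZ^tZ\|\bigr)^{1/2}.
\end{equation}
Step 1 below is a simple instance of the angle criteria for vanishing of cohomology, see \cite{DJ}.

\begin{proposition}\label{gauss}
For each odd $m\geq3$ there is $n_0(m)$ such that, for all $n\geq n_0(m)$, some $m$-linear form on $\mathbb R^n$ has small cancellation.
\end{proposition}

\pf \textsl{Step 1.} Let $P_\alpha$ and $P_{\alpha\beta}$ be the orthogonal projections onto $R_\alpha$ and $R_{\alpha\beta}$. For disjoint pieces $P_\alpha P_\beta=P_{\alpha\beta}$. We claim that (ii) holds as soon as
\begin{equation}\label{angle}
\|P_\alpha P_\beta-P_{\alpha\beta}\|\leq\epsilon:=1/(4m^2)
\end{equation}
for all distinct overlapping pieces. Let $(x_\alpha)$ have sum zero and be orthogonal to all the elements $(x,-x)$ of (ii), so that $P_{\alpha\beta}x_\alpha=P_{\alpha\beta}x_\beta$. Then
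\[
\langle x_\alpha,x_\beta\rangle=\|P_{\alpha\beta}x_\alpha\|^2+\langle x_\alpha,(P_\alpha P_\beta-P_{\alpha\beta})x_\beta\rangle .
\]
A block carries at most $m$ different $w$-pieces, so each piece overlaps at most $2m^2$ others. Hence $0=\|\sum x_\alpha\|^2\geq(1-2m^2\epsilon)\sum\|x_\alpha\|^2$, and the claim follows.

\smallskip
\textsl{Step 2.} Let $m=2a+1$, let the components of $w$ be independent standard Gaussian variables, and let $n\to\infty$. The norm in (\ref{angle}) can be computed on the union of the two blocks, and it depends only on their relative position and on the slots used. The number of cases is bounded in terms of $m$, so it suffices to show that in each case the norm tends to $0$ in probability.

For $|I|=a+1$, the singular values of the $n^{a+1}\times n^a$ matrix $n^{-(a+1)/2}f_I^t$ are $1+o(1)$ in probability. In particular (i) holds with probability tending to $1$. Let $\iota_\alpha$ be the parametrization of $R_\alpha$ given by this matrix, or by $n^{-1/2}\delta$, tensored with the identity. The nonzero singular values of $P_\alpha P_\beta$ are those of $\iota_\alpha^t\iota_\beta$, up to factors $1+o(1)$. Moreover $\|P_\alpha P_\beta-P_{\alpha\beta}\|$ is the $(r+1)$-th largest singular value of $P_\alpha P_\beta$, where $r=\dim R_{\alpha\beta}$. So it suffices to show that $\iota_\alpha^t\iota_\beta$ is within $o(1)$ of a matrix of rank at most $r$.

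For two $\delta$-pieces, $\iota_\alpha^t\iota_\beta$ is $n^{-1}$ times the identity. For a $\delta$-piece and a $w$-piece, it is $n^{-(a+2)/2}$ times a Gaussian matrix with sides $n^a$ and $n^{a+1}$, so its expected norm is $O(n^{-1/2})$.

\smallskip
\textsl{Step 3.} Let two $w$-pieces share $b$ places, $1\leq b\leq a+1$. Write multi-indices on the two blocks as $(x,z)$ and $(z,y)$, where $z$ has length $b$. Then $\iota_\alpha^t\iota_\beta=n^{-(a+1)}M(w,w)$, where
\[
M(g,h)_{(A,y),(x,B)}=\sum_zg_{xzA}\,h_{zyB}.
\]
Here $A$ and $B$ have length $a$, and the indices of $g$, respectively $h$, are inserted cyclically starting from the first slot of $\alpha$, respectively $\beta$.

Let $w'$ be an independent copy of $w$, and put $g=(w+w')/\sqrt2$, $h=(w-w')/\sqrt2$. These are independent standard Gaussian tensors, and $M(w,w)-M(w',w')=M(g,h)+M(h,g)$. By Jensen's inequality,
\[
\mathbb E\|M(w,w)-\mathbb EM(w,w)\|\leq2\,\mathbb E\|M(g,h)\|.
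\]
Fix $g$ and put $Z=M(g,h)$. Averaging over $h$ gives
\[
\mathbb E_hZZ^t=n^a\,G_1^tG_1\otimes1,\qquad\mathbb E_hZ^tZ=n^{a+1-b}\,G_2G_2^t\otimes1,
\]
where $G_1=(g_{xz,A})$ has size $n^{a+1}\times n^a$ and $G_2=(g_{x,zA})$ has size $n^{a+1-b}\times n^{a+b}$. Applying (\ref{series}) and then averaging over $g$, we get $\mathbb E\|M(g,h)\|=O(n^{a+1/2}\sqrt{\log n})$. This is $o(n^{a+1})$, so it remains to examine $\mathbb EM(w,w)$.

If the pieces are aligned, write $A=(y',C)$ and $B=(C',x')$, with $C,C'$ of length $b-1$. The entries of $\mathbb EM(w,w)$ are $n^b\delta_{yy'}\delta_{CC'}\delta_{xx'}$, so its rank is $n^{b-1}$. This equals $r$: by (i), $f_{I\cup I'}$ is surjective, and $m-|I\cup I'|=b-1$.

If they are not aligned, an entry of $\mathbb EM(w,w)$ counts the $z$ for which $xzA$ and $zyB$ agree in each of the $m$ slots. View these $m$ equations as the edges of a graph on the individual indices. Each of the $2(m-b)$ indices of $x,y,A,B$ lies on one edge, and each index of $z$ lies on two different edges. So the graph consists of $m-b$ paths and of $k\leq b/2$ cycles. The matrix thus has $n^{m-b}$ nonzero entries, all equal to $n^k$. Its Hilbert--Schmidt norm is at most $n^{m/2}=o(n^{a+1})$, as required. \epf

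\begin{theorem}\label{generic}
Let $w$ be an $m$-linear form on $\K^n$ whose components are algebraically independent over the prime field.
\begin{itemize}
\item[\rm(1)] If $m$ is even, or if $n\leq(m+1)/2$, then $\calh(w)=\calb_2(w)$ is finitely presented.
\item[\rm(2)] If $m=3$ and $n\geq12$, or if $\K$ has characteristic $0$, $m$ is odd and $n\geq n_0(m)$, then $\calh(w)$ is not finitely presented and its antipode is not injective.
\end{itemize}
In particular these conclusions hold for almost every real or complex form.
\end{theorem}

\pf Part (1) is Proposition \ref{open}. For (2), note that condition (i) of Definition \ref{SC} is a rank condition. Given (i), condition (ii) for fixed $\lambda$ and $\Sigma$ says that the maps $\theta\mapsto(\theta h,-\theta h')$ and $\rho$, defined as in the proof of Proposition \ref{PBW}, form an exact sequence. These maps are matrices of integer polynomials in the components of $w$, and their composite is identically zero. Exactness means that the sum of their ranks is as large as possible, and ranks are maximal at a form with algebraically independent components. So $w$ has small cancellation as soon as some form with the same $m$ and $n$ has it, over some field of the same characteristic. Now use Propositions \ref{tri} and \ref{gauss} and Theorem \ref{nonfp}. \epf

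\section{The decision problem}\label{decision}

In this section $\K=\mathbb Q$. We first show that a single form can play the role of several. Let $F$ be a 1-site nondegenerate trilinear form, and let $x,v$ be matrices over an algebra, with $v$ invertible. Multiplying by the inverse of $1\otimes v\otimes v$, we see that
\begin{equation}\label{cancel}
F(x\otimes v\otimes v)=0\quad\Longrightarrow\quad x=0.
\end{equation}

\begin{lemma}\label{merge}
Let $\calf$ be a finite set of multilinear forms on $V$, containing a nonzero linear form $\ell$ and a 1-site nondegenerate trilinear form $F$. One can compute a 1-site nondegenerate form $w$ with the following properties.\\
{\rm(1)} A matrix which preserves all the forms of $\calf$ preserves $w$.\\
{\rm(2)} Over $\calh(w)$ one has $u_0=tv$, where $t$ is a central invertible element and the matrix $v$ preserves all the forms of $\calf$.
\end{lemma}

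\pf We may add to $\calf$ the form $F'=F(1\otimes\ell\otimes1\otimes1)$, which is preserved whenever $F$ and $\ell$ are. Let $d$ be a multiple of $3$ bounding the degrees of the forms in $\calf$. Put $E=F^{\otimes d/3}$ and $\hat f=f\otimes\ell^{\otimes(d-\deg f)}$ for $f\in\calf$. For each $f$ choose distinct nonzero rationals $c,c'$ such that $E+c\hat f$ and $E+c'\hat f$ are 1-site nondegenerate; all but finitely many values will do. Let $w$ be the tensor product of $E$ and of all these forms. It is 1-site nondegenerate and satisfies (1).

Write $u=u_0$. Say that a nonzero form $\varphi$ of degree $k$ has \textsl{weight} $\gamma\in\calh(w)$ if $\varphi u^{\otimes k}=\gamma\varphi$. Then $\gamma$ is group-like, hence invertible. If $\varphi\otimes\psi$ has a weight $\gamma$, then $\varphi$ and $\psi$ have weights. Indeed the rows $x=\varphi u^{\otimes\deg\varphi}$ and $y=\psi u^{\otimes\deg\psi}$ satisfy $x_iy_j=\gamma\varphi_i\psi_j$, and since $u$ is invertible there is a column $z$ with $yz=1$. So $x=\gamma_1\varphi$ with $\gamma_1=\gamma\,\psi z$, and then $y=\gamma_1^{-1}\gamma\psi$.

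Thus $E$, $E+c\hat f$ and $E+c'\hat f$ have weights $\gamma,\gamma',\gamma''$, and
\[
\hat fu^{\otimes d}=\frac{\gamma'-\gamma}{c}E+\gamma'\hat f=\frac{\gamma''-\gamma}{c'}E+\gamma''\hat f.
\]
If $E$ and $\hat f$ are linearly independent this forces $\gamma=\gamma'=\gamma''$. So in all cases $\hat fu^{\otimes d}=\gamma\hat f$. Taking $f=\ell$, we see that $\ell$ has a weight $t$ with $t^d=\gamma$. It follows that $fu^{\otimes\deg f}=t^{\deg f}f$ for all $f\in\calf$. For $F'$ and $F$ this gives $F(ut\otimes u\otimes u)=t^4F=F(tu\otimes u\otimes u)$. By (\ref{cancel}) and Lemma \ref{fg}, $t$ is central, and $v=t^{-1}u$ satisfies (2). \epf

\begin{theorem}\label{undec}
There is no algorithm which, given a 1-site nondegenerate multilinear form $w$ over $\mathbb Q$, decides whether $\calh(w)$ is finitely presented.
\end{theorem}

\pf By the Novikov--Boone theorem \cite{Boo}, there is a finitely presented group $G$ with unsolvable word problem. Present $G$ as a monoid by a finite set $\Gamma$ of generators and finitely many relations $r=1$, $r\in\mathcal R$. We arrange that $\Gamma$ has an involution $x\mapsto\bar x$ and an element $o=\bar o$, and that $\mathcal R$ contains $o$ and all the words $x\bar x$. Given a word $g$ in $\Gamma$, with formal inverse $\bar g$, we construct a form $w$ such that $\calh(w)$ is finitely presented if and only if $g=1$ in $G$.

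Let $w_0$ be the form of Section \ref{explicit} on $U=\mathbb Q^{12}$, extended by zero to $V=U\oplus\bigoplus_{x\in\Gamma}\mathbb Qe_x$. Let $\xi_x$ be the coordinate along $e_x$, put $\ell=\xi_o$, and put $\xi_r=\xi_{x_1}\otimes\cdots\otimes\xi_{x_k}$ for $r=x_1\cdots x_k$. The form
\[
F=w_0+\sum_{x\in\Gamma}(\xi_{x\bar x}\otimes\ell+\ell\otimes\xi_{x\bar x})
\]
is 1-site nondegenerate. Put $D(X_1,\dots,X_6)=w_0(X_1,X_2,X_5)\,w_0(X_3,X_4,X_6)$ and
\[
D_g=D\,(1\otimes1\otimes\xi_g\otimes1\otimes1\otimes\xi_{\bar g}\otimes1\otimes\xi_g\otimes1\otimes\xi_{\bar g}).
\]
Let $\calf$ consist of $F$, of $D_g$, of the $\xi_r$ for $r\in\mathcal R$, and of the forms $F(\pi\otimes1\otimes1)$, where $\pi$ runs through the projections onto $U$ and onto the lines $\mathbb Qe_x$. Let $w$ be given by Lemma \ref{merge}.

By (\ref{cancel}), an invertible matrix $v$ preserving $\calf$ commutes with the projections $\pi$. It follows that an invertible matrix preserves $\calf$ if and only if it has the form $v_U\oplus\mathrm{diag}(v_x)$, where $v_U$ preserves $w_0$, the $v_x$ satisfy the relations of $G$, and
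\begin{equation}\label{cross}
D(v_U\otimes v_U\otimes v'\otimes v'\otimes v_U\otimes v')=D,\qquad v'=v_gv_Uv_g^{-1}.
\end{equation}
Here $v_g$ is the product of the $v_x$ along the word $g$.

Assume $g\neq1$ in $G$. Let $B=\calb_N(w_0)$ and $A=(\bigotimes_{h\in G}B)\rtimes G$, where $G$ permutes the factors by translation, and identify $B$ with the factor $h=1$. The entries of $u_0$ commute with those of $gu_0g^{-1}$, so $u_0\oplus\mathrm{diag}(x)$ satisfies (\ref{cross}). We obtain an algebra map
\[
\calb_N(w)\to A,\qquad u_j\mapsto u_j\oplus\mathrm{diag}\bigl(x^{(-1)^j}\bigr).
\]
Taking the coefficient of $1\in G$ and applying the counit to the other factors gives a $B$-bimodule retraction $A\to B$. The matrix $u_N$ is not invertible over $B$, so it is not invertible over $A$. Hence condition (b) of Theorem \ref{crit} fails for $w$.

Assume $g=1$ in $G$, and write $u_0=tv$ over $\calh(w)$ as in Lemma \ref{merge}. Then $v'=v_U$. Put $s=v_U^{-1}$, so that $w_0(v_U\otimes v_U\otimes1)=w_0(1\otimes1\otimes s)$. Substituting this twice in (\ref{cross}), and using that $w_0$ is nondegenerate in its last slot, we get $(s\otimes s)(v_U\otimes v_U)=1$. This says that $v_U\otimes1$ and $1\otimes v_U$ commute, i.e.\ that the entries of $v_U$ commute. So $u_0$ is block diagonal and each block has commuting entries. Therefore $u_1^{-1}=u_0^t$, that is $u_2=u_0$, and condition (d) of Theorem \ref{crit} holds. \epf

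\section{Conclusion}\label{concl}

Twisted cyclicity cannot be dropped from the theorem of \cite{BDV}, in any degree $m\geq3$ and over any field. It can be replaced by the conditions of Theorem \ref{crit}, which are necessary and sufficient, and Theorem \ref{undec} shows that no equivalent condition can be tested by an algorithm. In the forms with small cancellation, the obstruction is that the last matrix $u_N$ never becomes invertible over $\calb_N(w)$, a phenomenon akin to that of the one-sided Hopf algebras of \cite{GNT}.

We have not settled the small dimensions. The bounds $12$ and $13$ in Theorem \ref{counter} are not claimed to be optimal, and we do not know whether a counterexample exists for $n=2$. For generic forms of odd degree, Theorem \ref{generic} leaves open the range $(m+1)/2<n<n_0(m)$, and its second part does not cover positive characteristic when $m\geq5$.

\end{document}
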